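\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{claim}[thm]{Claim}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{fact}[thm]{Fact}

\newcommand\KK{\mathbb{K}}
\newcommand\N{\mathcal{N}}
\newcommand\ff{\mathbf{f}}
\newcommand\gb{\mathbf{g}}
\newcommand\BB{\mathbf{B}}
\newcommand\WW{\mathbf{W}}
\newcommand\res{\upharpoonright}
\newcommand{\limn}[1]{\operatorname{lim}^{#1}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Cpl}{Cpl}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}

\begin{document}

\title[Palamodov's Conjecture in the Cohen Model]{Additivity of Ext and Palamodov's Conjecture in the Cohen Model}
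\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Palamodov conjectured in 1971 that, in the category of locally convex spaces, $\Ext^n(E,X)=0$ for all $n\geq1$ whenever $E$ is metrizable, $X$ is a complete (DF)-space, and one of the two is nuclear. Wengenroth refuted this under the Continuum Hypothesis. We determine the status of both cases in ZFC. The case of nuclear $X$ holds after adding $\aleph_\omega$ Cohen reals, so it is independent of ZFC, and the least value of the continuum compatible with it is $\aleph_{\omega+1}$. The case of nuclear $E$ is false outright. The positive result comes from an additivity theorem for $\Ext$ on countable direct sums of Fr\'echet spaces, which we obtain by carrying Bannister's method for derived limits from coherence modulo finite to coherence modulo bounded.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

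Homological methods were brought into the theory of locally convex spaces by Palamodov \cite{Pal}; a modern account is \cite{WenBook}. The category of locally convex spaces has enough injective objects, so the functor $L(E,-)$ of continuous linear maps out of a space $E$ has derived functors $\Ext^n(E,-)$. These contain the obstructions to lifting operators and to splitting exact sequences. Palamodov proves that $\Ext^n(E,X)=0$ for all $n\geq1$ if $E$ is a (DF)-space, $X$ is a Fr\'echet space, and one of them is nuclear. In the same paper he conjectures the dual statement, which has two cases.
\begin{itemize}
\item[(P1)] If $E$ is metrizable and $X$ is a complete nuclear (DF)-space, then $\Ext^n(E,X)=0$ for all $n\geq1$.
\item[(P2)] If $E$ is metrizable and nuclear and $X$ is a complete (DF)-space, then $\Ext^n(E,X)=0$ for all $n\geq1$.
\end{itemize}
The spaces $X$ in (P1) include the tempered distributions, the distributions with compact support, and the direct sum $\varphi$ of countably many copies of the scalar field $\KK$.

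The closest earlier work is that of Wengenroth \cite{Wen}. Assuming the Continuum Hypothesis, he shows that every infinite dimensional $X$ as in (P1) satisfies $\Ext^2(\KK^\omega,X)\neq0$, as well as $\Ext^1(E,X)\neq0$ for some normed $E$. Thus neither case is provable in ZFC. To our knowledge, it has remained open whether either case is consistent.

Set theory enters because a space such as $\varphi$ is an inverse limit of Banach spaces indexed by $\omega^\omega$. Derived limits over $\omega^\omega$ have been studied at length for a different reason, beginning with the system $\mathbf{A}$ that Marde\v{s}i\'c and Prasolov \cite{MP} found in strong homology. Write $\mathbf{A}[H]$ for the version of this system with coefficients in an abelian group $H$.
\begin{itemize}
\item Bergfalk and Lambie-Hanson \cite{BL} obtain a model of $\limn{n}\mathbf{A}=0$ for all $n\geq1$ from a weakly compact cardinal.
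\item Bergfalk, Hru\v{s}\'ak, and Lambie-Hanson \cite{BHL} reach the same conclusion by adding $\beth_\omega$ Cohen reals. The first derived limit had been treated in Cohen extensions by Kamo \cite{Kamo}.
\item Bannister \cite{Ban} proves that derived limits are additive for all countable sums of towers of abelian groups in that model. His idea is to reduce additivity to a vanishing theorem for sums of injective towers.
\item Casarosa and Lambie-Hanson \cite{CL} show that if the dominating number $\mathfrak{d}$ equals $\aleph_n$, then $\limn{n}\mathbf{A}[H]\neq0$ for some $H$.
\item Bergfalk and Lambie-Hanson \cite{BL2}, following Clausen and Scholze, apply the vanishing of the groups $\limn{n}\mathbf{A}[H]$ to the duality theory of $p$-adic Banach spaces in condensed mathematics.
\end{itemize}

We use Bannister's idea to settle Palamodov's conjecture.

\begin{thm}\label{status}
If ZFC is consistent, then \textup{(P1)} is independent of ZFC. The statement \textup{(P2)} is refutable in ZFC.
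\end{thm}

The consistency of (P1) follows from our main theorem. Its second part extends Grothendieck's factorization theorem to higher degrees. Acyclic sequences are defined in section \ref{prelim}; they include all strict sequences of Fr\'echet spaces and all sequences of Banach spaces with compact inclusions.

\begin{thm}\label{add}
The following holds after adding $\chi\geq\aleph_\omega$ Cohen reals to any model of ZFC. Let $E$ be a metrizable locally convex space, let $\langle X_i\mid i<\omega\rangle$ be Fr\'echet spaces, and let $n\geq0$.
\begin{enumerate}
\item The canonical map
\[\bigoplus_{i<\omega}\Ext^n(E,X_i)\to\Ext^n\Big(E,\bigoplus_{i<\omega}X_i\Big)\]
is an isomorphism.
\item If the $X_i$ form an acyclic sequence with inductive limit $X$, then the canonical map $\colim_i\Ext^n(E,X_i)\to\Ext^n(E,X)$ is an isomorphism.
\end{enumerate}
\end{thm}

Below, $\mathscr{D}(U)$ and $\mathscr{D}'(U)$ are the spaces of test functions and of distributions on a nonempty open set $U\subseteq\mathbb{R}^d$.

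\begin{cor}\label{applications}
The following hold in the same models.
\begin{enumerate}
\item \textup{(P1)} is true.
\item \textup{(P2)} is true when $X$ is an acyclic (LB)-space.
\item $\Ext^n(\mathscr{D}(U),\mathscr{D}(U))=0$ for all $n\geq1$.
\item Let $X$ be a product of acyclic (LF)-spaces, for instance $\varphi$, $\mathscr{D}(U)$, or $\mathscr{D}'(U)$. Then $Y/X$ is complete for every complete locally convex space $Y$ containing $X$ as a closed subspace.
\end{enumerate}
\end{cor}

Under the Continuum Hypothesis, (4) fails already for $\varphi$, by an example of Schmerbeck; see \cite[Chapter 4]{WenBook}. Our other two results are theorems of ZFC which mark the limits of Corollary \ref{applications}.

\begin{thm}\label{small_d}
If $\mathfrak{d}<\aleph_\omega$, then $\Ext^n(E,\varphi)\neq0$ for some normed space $E$ and some $n\geq1$.
\end{thm}

Adding $\aleph_\omega$ Cohen reals to a model of GCH gives $2^{\aleph_0}=\aleph_{\omega+1}$. This is therefore the least value of the continuum compatible with (P1).

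\begin{thm}\label{counter}
There is a complete separable (LB)-space $X$ such that $\Ext^2(\KK^\omega,X)\neq0$ and $\Ext^1(E,X)\neq0$ for some metrizable nuclear space $E$.
\end{thm}

Every (LB)-space is a (DF)-space, so Theorem \ref{status} follows from Corollary \ref{applications} and Theorems \ref{small_d} and \ref{counter}.

The results of \cite{BHL,Ban} concern families of functions which cohere up to finitely many errors. The families arising from real or complex Banach spaces may disagree everywhere, and cohere only up to errors of bounded size. The main new ingredient here is a vanishing theorem for such families, Theorem \ref{vanish}. It allows values in arbitrary normed groups, and this generality lets us treat equicontinuity on a metrizable space as a form of boundedness.

Section 2 fixes notation and lists the facts that we quote. In section 3 we introduce normed arrays, resolve direct sums of injective Fr\'echet spaces, and deduce Theorem \ref{add} and its corollary from the vanishing theorem. The proof of that theorem follows the plan of \cite{BHL,Ban}: section 4 propagates trivializations from small index sets, section 5 proves a partition principle for Cohen reals, and section 6 uses the principle to build the trivializations. Section 7 contains the proofs of Theorems \ref{small_d} and \ref{counter}, and section 8 lists some questions.

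Forcing is used only in Lemma \ref{cohen}, and \cite{Kunen} covers the set theory that we need. For the functional analysis we refer to \cite{Pie,WenBook}.

\section{Preliminaries}\label{prelim}

\subsection{Notational conventions}
We order $\omega^\omega$ pointwise, and write $f\leq^*g$ if $f(i)\leq g(i)$ for all but finitely many $i$. The least size of a cofinal subset is $\mathfrak{d}$ for either ordering. If $\ff$ is a finite sequence, then $\ff^j$ is the result of deleting its $j$th entry, where entries are numbered from $0$.

Let $\Lambda=\omega\times\omega$. Its \emph{columns} are the sets $\{i\}\times\omega$. A statement holds for \emph{almost all} $x\in S\subseteq\Lambda$ if the exceptions lie in finitely many columns. For $f\in\omega^\omega$ let
\[I_f=\{(i,k)\in\Lambda\mid k\leq f(i)\}.\]
For a finite sequence $\ff$ from $\omega^\omega$ let $I_\ff=\bigcap_jI_{f_j}$, with $I_\varnothing=\Lambda$. We omit restriction maps and bonding maps from sums when they are clear from context.

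\subsection{Locally convex spaces}
The field $\KK$ is $\mathbb{R}$ or $\mathbb{C}$, and an \emph{operator} is a continuous linear map. As in \cite{Pal,WenBook}, the category contains the non-Hausdorff spaces, but complete spaces are understood to be Hausdorff. A complex is \emph{topologically exact} if it is exact and each of its maps is open onto its image. A space $J$ is \emph{injective} if operators into $J$ always extend from subspaces. Products of spaces $\ell^\infty(\Gamma)$ are injective, and every Fr\'echet space is a closed subspace of a countable such product. By definition, $\Ext^n(E,X)$ is the $n$th cohomology of $L(E,J^\bullet)$, where $0\to X\to J^0\to J^1\to\cdots$ is any topologically exact complex with all $J^n$ injective.

\begin{fact}[{\cite{Pal}, \cite[Chapters 2, 4, and 5]{WenBook}}]\label{ext_facts}
Let $0\to X\to Y\to Z\to0$ be topologically exact.
\begin{enumerate}
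\item For every $E$ there is a natural long exact sequence
\[0\to L(E,X)\to L(E,Y)\to L(E,Z)\to\Ext^1(E,X)\to\Ext^1(E,Y)\to\cdots.\]
\item Hausdorff completion, as a functor to vector spaces, has derived functors $\Cpl^n$. They are computed from injective resolutions, have the analogous long exact sequence, and $\Cpl^0$ is the completion itself.
\item $\Ext^1(Z,W)=0$ if and only if every topologically exact sequence $0\to W\to\widetilde{W}\to Z\to0$ splits. In this case every operator $X\to W$ extends to $Y$.
\end{enumerate}
\end{fact}

An \emph{(LF)-space} is the locally convex inductive limit $X$ of a sequence $X_0\subseteq X_1\subseteq\cdots$ of Fr\'echet spaces with continuous inclusions. It is an \emph{(LB)-space} if the $X_i$ are Banach spaces. There is an exact sequence
\begin{equation}\label{telescope}
0\longrightarrow\bigoplus_{i<\omega}X_i\overset{\delta}{\longrightarrow}\bigoplus_{i<\omega}X_i\longrightarrow X\longrightarrow0,
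\end{equation}
where $\delta(x)_i=x_i-x_{i-1}$, with $x_{-1}=0$, and the map onto $X$ is summation. Following Palamodov, we call the sequence $\langle X_i\mid i<\omega\rangle$ and its limit \emph{acyclic} if \eqref{telescope} is topologically exact. Recall that the sets $\bigoplus_iU_i$, where each $U_i$ is a neighborhood of $0$, form a neighborhood base at $0$ in a countable direct sum. We write $s$ for the nuclear Fr\'echet space of rapidly decreasing sequences.

\begin{fact}\label{fa_facts}\leavevmode
\begin{enumerate}
\item Strict sequences of Fr\'echet spaces are acyclic, as are sequences of Banach spaces with compact inclusions \cite[Chapter 6]{WenBook}.
\item A complete nuclear (DF)-space is the strong dual of a nuclear Fr\'echet space, and hence is the inductive limit of a sequence of Banach spaces with nuclear inclusions. Nuclear operators between Banach spaces are compact and factor through $\ell^\infty$. See \cite{Pie}.
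\item If $E$ is nuclear and $Z$ is a Banach space, then $\Ext^n(E,Z)=0$ for all $n\geq1$ \cite{Pal}.
\item $\Ext^n(s,s)=0$ for all $n\geq1$ \cite{Vogt87}. Moreover, $\mathscr{D}(U)\cong\bigoplus_\omega s$ and $\mathscr{D}'(U)\cong(s')^\omega$, by theorems of Valdivia and Vogt \cite{Vogt83}.
\end{enumerate}
\end{fact}

The reason for (3) is that $Z$ has an injective resolution by Banach spaces, while operators from $E$ into a Banach space are nuclear and so lift through surjections of Banach spaces.

\subsection{Derived limits}
Given an inverse system $\mathbf{G}$ of abelian groups indexed by $\omega^\omega$ and a nonempty $A\subseteq\omega^\omega$, define a complex in degrees $n\geq0$ by
\begin{equation}\label{cech}
K^n(\mathbf{G}\res A)=\prod_{\ff\in A^{n+1}}G_{\bigwedge\ff},\qquad d\Phi(\ff)=\sum_j(-1)^j\Phi(\ff^j).
\end{equation}
When $A=\omega^\omega$ we write $K^\bullet(\mathbf{G})$.

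\begin{fact}\label{lim_facts}\leavevmode
\begin{enumerate}
\item The $n$th cohomology of $K^\bullet(\mathbf{G}\res A)$ is $\limn{n}$ of the restriction of $\mathbf{G}$ to the downward closure of $A$ \cite[Section 3.2]{Ban}.
\item If $A$ is directed and $|A|\leq\aleph_m$, this group is zero for $n\geq m+2$ (Goblot \cite{Gob}).
\end{enumerate}
\end{fact}

Part (1) is stated in \cite{Ban} for alternating cochains. The complex is the \v{C}ech complex of an open cover, so arbitrary cochains give the same cohomology.

\section{Normed Arrays}

By a \emph{normed group} we mean an abelian group with a function $|\cdot|$ into $[0,\infty)$ such that $|0|=0$, $|-a|=|a|$, and $|a+b|\leq|a|+|b|$. We do not require definiteness, homogeneity, or completeness.

\begin{defn}
A \emph{normed array} is a family $\N=\langle N_x\mid x\in\Lambda\rangle$ of normed groups. It determines the following objects.
\begin{itemize}
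\item For $S\subseteq\Lambda$, the group $\Pi(S)=\prod_{x\in S}N_x$.
\item The subgroup $B(S)$ of those $a\in\Pi(S)$ for which there is an $r<\omega$ with $|a(x)|\leq r$ for almost all $x\in S$.
\item The quotient $Q(S)=\Pi(S)/B(S)$.
\item The inverse system $\BB[\N]=\langle B(I_f)\mid f\in\omega^\omega\rangle$, whose bonding maps are the restrictions.
\end{itemize}
\end{defn}

The set $I_f$ meets each column in a finite set, so $B(I_f)$ is just the group of bounded elements of $\Pi(I_f)$. Also $\lim\BB[\N]=B(\Lambda)$. Indeed, an element of $\Pi(\Lambda)\setminus B(\Lambda)$ is unbounded on some set with at most one point in each column, and such a set is contained in some $I_f$.

\begin{exa}
Let every $N_{(i,k)}$ be a fixed group $H$, and give all nonzero elements of $N_{(i,k)}$ the norm $i$. An element of $\Pi(I_f)$ is then bounded exactly when it has finite support, so $\BB[\N]=\mathbf{A}[H]$.
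\end{exa}

\begin{defn}
(B) is the assertion that $\limn{n}\BB[\N]=0$ for every normed array $\N$ and every $n\geq1$.
\end{defn}

In this section we work in ZFC and show that (B) implies the conclusions of Theorem \ref{add} and Corollary \ref{applications}.

\subsection{Sums of Injective Spaces}\label{sums}
A direct sum of injective spaces need not be injective, so we begin by building a complex which may resolve it. Fix spaces $P_i=\prod_{j<\omega}\ell^\infty(\Gamma_{i,j})$ for $i<\omega$, and let $P=\bigoplus_iP_i$. Let
\[P_{i,k}=\prod_{j\leq k}\ell^\infty(\Gamma_{i,j}),\qquad\|y\|_{i,k}=2^k\max_{j\leq k}\|y_j\|_\infty.\]
The projection $\pi\colon P_{i,k+1}\to P_{i,k}$ has norm at most $1/2$ and has a continuous linear right inverse. We also regard $\|\cdot\|_{i,k}$ as a seminorm on $P_i$. The unit balls of these seminorms form a neighborhood base at $0$.

For $f\in\omega^\omega$, let $W_f$ be the $\ell^\infty$-sum of the Banach spaces $P_{i,f(i)}$ for $i<\omega$. It is isometric to a space $\ell^\infty(\Gamma)$. The projections make these spaces into an inverse system $\WW$. An element of $\lim\WW$ is a sequence $y\in\prod_iP_i$ with $\sup_i\|y_i\|_{i,f(i)}<\infty$ for all $f$. If $y_i\neq0$ then $\|y_i\|_{i,k}\to\infty$ as $k\to\infty$, so such a sequence has finite support. Hence $\lim\WW=P$, and the two topologies agree by our description of the neighborhoods in a direct sum.

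Give $K^n=K^n(\WW)$ the product topology, so that it is complete and injective. Let $K^{-1}=P$ and let $d\colon K^{-1}\to K^0$ be the canonical embedding. The next lemma is a version of results of Palamodov \cite{Pal} and Prosmans \cite{Pro}, who relate $\Ext$ and completion to derived limits of Banach spaces.

\begin{lem}\label{strict}
For every $n\geq0$, the map $d\colon K^n\to K^{n+1}$ is open onto its image, and $dK^{n-1}$ is dense in its kernel.
\end{lem}

\begin{proof}
The topology of $K^n$ is given by the seminorms $\|\Phi\|_F=\max\{\|\Phi(\ff)\|\mid\ff\in F^{n+1}\}$, for finite nonempty $F\subseteq\omega^\omega$. Fix $F$, let $h$ be its pointwise maximum, and let $g(i)=h(i)+i$. Both assertions follow from the estimate
\[\inf_{\Psi\in K^{n-1}}\|\Phi-d\Psi\|_F\leq\|d\Phi\|_{F\cup\{g\}}\qquad(\Phi\in K^n).\]
To prove it, note that for $\ff\in F^{n+1}$,
\[\Phi(\ff)-\sum_j(-1)^j\Phi(g^\frown\ff^j)=d\Phi(g^\frown\ff).\]
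If $n\geq1$, let $\Psi(\mathbf{e})=\Phi(g^\frown\mathbf{e})$ for $\mathbf{e}\in F^n$, and let $\Psi$ be zero elsewhere. If $n=0$, the sum on the left is the image of $\Phi(g)$. By the choice of $g$, the image of $\Phi(g)$ in $W_h$ is a null sequence. It is therefore a limit in $W_h$ of images of elements $\Psi\in P$, which gives the estimate in this case too.
\end{proof}

\begin{lem}\label{operators}
Assume \textup{(B)}. If $E$ is metrizable, then $\limn{n}L(E,\WW)=0$ for all $n\geq1$.
\end{lem}

\begin{proof}
Let $p_0\leq p_1\leq\cdots$ be seminorms defining the topology of $E$. On $N_{(i,k)}=L(E,P_{i,k})$ put
\[|T|=\min\{r<\omega\mid\|Te\|_{i,k}\leq r\,p_r(e)\text{ for all }e\in E\}.\]
Since $rp_r+r'p_{r'}\leq(r+r')p_{r+r'}$, this defines a normed array $\N$. An operator from $E$ to $W_f$ is the same as a sequence of elements $T_i\in N_{(i,f(i))}$ with $\sup_i|T_i|<\infty$. Composition with $\pi$ maps $N_{(i,k+1)}$ onto $N_{(i,k)}$ and does not increase $|\cdot|$.

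Define a second array $\N'$ by $N'_{(i,0)}=0$ and $N'_{(i,k)}=N_{(i,k-1)}$ for $k\geq1$. The formula
\[(\Delta a)(i,k)=a(i,k-1)-\pi a(i,k)\qquad(k\geq1)\]
defines a map of systems $\Delta\colon\BB[\N]\to\BB[\N']$. Sending $a$ to $\langle a(i,f(i))\mid i<\omega\rangle$ identifies its kernel at $f$ with $L(E,W_f)$, compatibly with the bonding maps.

We claim that $\Delta$ is surjective at each $f$ and also on inverse limits. Let $S$ be $I_f$ or $\Lambda$, and let $b$ belong to the group $B(S)$ of $\N'$. Choose $r$ such that $|b(i,k)|\leq r$ whenever $i\geq r$. For $(i,k)\in S$ with $i\geq r$, set
\[a(i,k)=\sum_{l>k,\ (i,l)\in S}\pi^{l-k-1}b(i,l).\]
At $e\in E$, the term with index $l$ has norm at most $2^{-(l-k-1)}rp_r(e)$. So the series converges pointwise to an operator with $|a(i,k)|\leq2r$, and $\Delta a=b$ in these columns. In each column $i<r$, set $a(i,0)=0$ and solve $\pi a(i,k)=a(i,k-1)-b(i,k)$ recursively. Then $a\in B(S)$ and $\Delta a=b$, as claimed.

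We now have a short exact sequence of systems
\[0\to L(E,\WW)\to\BB[\N]\to\BB[\N']\to0\]
which remains exact after taking limits. Its long exact sequence and (B) give the result.
\end{proof}

\begin{cor}\label{acyclic}
Assume \textup{(B)}. For all $n\geq1$ we have $\Cpl^n(P)=0$, and $\Ext^n(E,P)=0$ for every metrizable $E$.
\end{cor}

\begin{proof}
By Lemma \ref{operators} with $E=\KK$, the complex $0\to P\to K^0\to K^1\to\cdots$ is exact. By Lemma \ref{strict} it is an injective resolution. Its terms are complete, which gives the first assertion. The second follows from Lemma \ref{operators}, because $L(E,K^\bullet(\WW))=K^\bullet(L(E,\WW))$.
\end{proof}

\subsection{Normed Arrays and Ext}
We pass from vanishing on sums of injectives to additivity, as Bannister does for towers in \cite[Section 3.3]{Ban}.

\begin{prop}\label{B_implies}
Assume \textup{(B)}. Then the conclusions of Theorem \ref{add} and Corollary \ref{applications} hold.
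\end{prop}

\begin{proof}
We prove Theorem \ref{add}(1) by induction on $n$, for all sequences of Fr\'echet spaces at once. Suppose that an operator $T\colon E\to\bigoplus_iX_i$ had infinitely many nonzero components $T_{i_l}$. As $E$ is metrizable, we could scale vectors $e_l$ with $T_{i_l}e_l\neq0$ to form a null sequence. Its image would be a bounded set lying in no finite subsum, which is impossible. This proves the case $n=0$.

For $n\geq1$, choose topologically exact sequences $0\to X_i\to P_i\to X_i'\to0$ of Fr\'echet spaces, with $P_i$ as in section \ref{sums}. Their direct sum
\begin{equation}\label{shift}
0\to\bigoplus_iX_i\to P\to\bigoplus_iX_i'\to0
\end{equation}
is topologically exact. By Corollary \ref{acyclic}, $\Ext^n(E,\bigoplus_iX_i)$ is the cokernel of
\[\Ext^{n-1}(E,P)\to\Ext^{n-1}\Big(E,\bigoplus_iX_i'\Big).\]
By the inductive hypothesis, this map is the direct sum of the maps $\Ext^{n-1}(E,P_i)\to\Ext^{n-1}(E,X_i')$, whose cokernels are the $\Ext^n(E,X_i)$. Naturality of the connecting maps shows that the resulting isomorphism is the canonical one.

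For Theorem \ref{add}(2), use the long exact sequence of \eqref{telescope}. By (1), $\delta$ induces the identity minus the shift on $\bigoplus_i\Ext^n(E,X_i)$. In every degree this map is injective and has cokernel $\colim_i\Ext^n(E,X_i)$, as required.

We turn to Corollary \ref{applications}. A complete nuclear (DF)-space is the limit of an acyclic sequence whose inclusions factor through $\ell^\infty$, by Fact \ref{fa_facts}(1) and (2). These inclusions induce zero on $\Ext^n(E,-)$ for $n\geq1$, so the colimit is zero. This proves (1). Item (2) follows from Theorem \ref{add}(2) and Fact \ref{fa_facts}(3). For (3), note that $\Ext^n$ turns direct sums in its first variable into products. Thus for $n\geq1$,
\[\Ext^n(\mathscr{D}(U),\mathscr{D}(U))\cong\prod_\omega\Ext^n\Big(s,\bigoplus_\omega s\Big)\cong\prod_\omega\bigoplus_\omega\Ext^n(s,s)=0.\]

For (4), all three terms of \eqref{shift} are complete. So Corollary \ref{acyclic} gives $\Cpl^1(\bigoplus_iX_i)=0$ and $\Cpl^{n+1}(\bigoplus_iX_i)\cong\Cpl^n(\bigoplus_iX_i')$ for $n\geq1$. By induction, the functors $\Cpl^n$ for $n\geq1$ vanish on countable sums of Fr\'echet spaces. By \eqref{telescope} they vanish on acyclic (LF)-spaces. They also vanish on products of these, since a product of injective resolutions is an injective resolution and completion commutes with products. Finally, if $\Cpl^1(X)=0$ and $Y$ is complete, then $Y$ maps onto the completion of $Y/X$.
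\end{proof}

\subsection{Coherence and Triviality Modulo Bounded}
It remains to prove (B) in the Cohen model. We first restate it.

\begin{defn}
Let $\N$ be a normed array and let $A\subseteq\omega^\omega$. For $n\geq-1$ put
\[C^n(A,\N)=\prod_{\ff\in A^{n+1}}Q(I_\ff),\]
with $d$ as in \eqref{cech}. In particular $C^{-1}(A,\N)=Q(\Lambda)$; in lower degrees the complex is zero. A family $\Phi\in C^n(A,\N)$ is \emph{coherent} if $d\Phi=0$, and \emph{trivial} if $\Phi=d\Psi$ for some $\Psi\in C^{n-1}(A,\N)$. We write $H^n(A,\N)$ for the cohomology.
\end{defn}

This notion of triviality is the analogue of type $I$ triviality in \cite{Ban}. The extra term in degree $-1$ lets us treat all degrees in the same way.

\begin{lem}\label{translate}
For all $n\geq0$ we have $\limn{n+1}\BB[\N]\cong H^n(\omega^\omega,\N)$.
\end{lem}

\begin{proof}
Let $\boldsymbol{\Pi}$ and $\mathbf{Q}$ be the systems with terms $\Pi(I_f)$ and $Q(I_f)$. The complex $K^\bullet(\boldsymbol{\Pi})$ is the product, over $x\in\Lambda$, of the cochain complexes with coefficients in $N_x$ of the full simplices on the nonempty sets $\{f\mid x\in I_f\}$. Its cohomology is therefore $\Pi(\Lambda)$ in degree $0$ and zero elsewhere. The long exact sequence of $0\to\BB[\N]\to\boldsymbol{\Pi}\to\mathbf{Q}\to0$ now shows that $\limn{1}\BB[\N]$ is the cokernel of $\Pi(\Lambda)\to\lim\mathbf{Q}$, and that $\limn{n+1}\BB[\N]\cong\limn{n}\mathbf{Q}$ for $n\geq1$.
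\end{proof}

\section{Propagating Trivializations for Normed Arrays}

The following lemma of ZFC adapts the propagation argument of \cite[Section 4]{BHL}, in the form given in \cite[Section 4]{Ban}. It uses the fact that normed arrays can be cut down to arbitrary subsets of $\Lambda$.

\begin{lem}\label{propagate}
Suppose that
\begin{itemize}
\item $n\geq-1$ and $A\subseteq A'\subseteq\omega^\omega$;
\item $H^q(A,\N')=0$ for every $q<n$ and every normed array $\N'$;
\item $\Phi\in C^n(A',\N)$ is coherent and $\Phi\res A$ is trivial.
\end{itemize}
Then $\Phi$ is trivial.
\end{lem}

\begin{proof}
Let $T^m$ be the product of the groups $Q(I_\gb\cap I_\ff)$ over all pairs $(\gb,\ff)\in(A')^p\times A^q$ with $p,q\geq0$ and $p+q=m+1$. This is a complex under the differential
\[d\Theta(\gb,\ff)=\sum_j(-1)^j\Theta(\gb^j,\ff)+(-1)^p\sum_j(-1)^j\Theta(\gb,\ff^j),\]
where $p$ is the length of $\gb$. The formula $\Theta_0(\gb,\ff)=\Phi(\gb^\frown\ff)$ defines a cocycle in $T^n$. For $p\leq n+2$ we construct a cocycle $\Theta_p$, cohomologous to $\Theta_0$, which vanishes whenever $\gb$ has length less than $p$.

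Suppose that $p\leq n+1$ and $\Theta_p$ is given. For $\gb\in(A')^p$, let $\N_\gb$ be obtained from $\N$ by replacing the groups outside $I_\gb$ with $0$. Then $\Theta_p(\gb,-)$ belongs to $C^{n-p}(A,\N_\gb)$. It is coherent, because the first sum in $d\Theta_p(\gb,\ff)$ vanishes. It is also trivial, by the third hypothesis if $p=0$ and by the second if $p>0$. Write it as $d\Psi_\gb$. Let $\Xi\in T^{n-1}$ be $(-1)^p\Psi_\gb(\ff)$ on the pairs in which $\gb$ has length $p$, and zero on all other pairs. Then $\Theta_{p+1}=\Theta_p-d\Xi$ is as required. When $p=n+1$, triviality means that $\Theta_p(\gb,\varnothing)=0$, and $\Xi=0$.

Since $\Theta_{n+2}=0$, we have $\Theta_0=d\Xi'$ for some $\Xi'\in T^{n-1}$. Evaluating at the pairs $(\gb,\varnothing)$ shows that $\Xi'(-,\varnothing)$ trivializes $\Phi$.
\end{proof}

\section{A Partition Principle for Cohen Reals}

The partition result of \cite[Section 5]{Ban}, extracted from \cite{BHL}, provides auxiliary functions which are large at a prescribed coordinate and on which a coloring is under control. We need functions of the same kind, but it is enough for us that their colors be bounded. This allows us to handle one variable at a time, without higher dimensional $\Delta$-systems.

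\begin{defn}
Let $\lambda$ be an infinite cardinal. A set $A\subseteq\omega^\omega$ is \emph{$\lambda$-rich} if for every family $\langle c_\xi\mid\xi<\lambda\rangle$ of colorings $c_\xi\colon A\to\omega$ there are natural numbers $\langle r_\xi\mid\xi<\lambda\rangle$ with the following property. Whenever $F\subseteq\lambda$ is finite and $(i,k)\in\Lambda$ satisfies $i\geq r_\xi$ for all $\xi\in F$, there is an $h\in A$ such that
\[h(i)\geq k\qquad\text{and}\qquad c_\xi(h)\leq r_\xi\text{ for all }\xi\in F.\]
A \emph{rich chain} is a finite or infinite sequence $A_0\subseteq A_1\subseteq\cdots$ of infinite subsets of $\omega^\omega$ in which each $A_{m+1}$ is $|A_m|$-rich.
\end{defn}

We add Cohen reals with the poset $\mathbb{P}=\operatorname{Fn}(\chi\times\omega,\omega)$ of finite partial functions. For a generic filter $G$ and $\alpha<\chi$, let $f_\alpha=(\bigcup G)(\alpha,-)$.

\begin{lem}\label{cohen}
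Let $\lambda$ be an infinite cardinal with $\lambda^+\leq\chi$. In $V[G]$, the set $\{f_\alpha\mid\alpha<\lambda^+\}$ is $\lambda$-rich. In particular, if $\chi\geq\aleph_\omega$, then the sets $\{f_\alpha\mid\alpha<\omega_m\}$ for $m<\omega$ form a rich chain.
\end{lem}

\begin{proof}
Regard the given colorings as functions on $\lambda^+$. Fix in $V$ a sequence $\langle\dot c_\xi\mid\xi<\lambda\rangle$ of names for them, each forced to be a function from $\lambda^+$ to $\omega$. For a finite partial function $t$ from $\lambda$ to $\omega$ and $(i,k)\in\Lambda$, let $\theta(t,i,k)$ be the sentence
\[\exists\alpha<\lambda^+\ \big(\dot f_\alpha(i)\geq k\text{ and }\dot c_\xi(\alpha)\leq t(\xi)\text{ for all }\xi\in\dom(t)\big).\]
In $V$, choose for each of these $\lambda$ sentences a maximal antichain of conditions deciding it. The antichains are countable. So there is a $\beta<\lambda^+$ such that $\{\beta\}\times\omega$ is disjoint from the domain of every condition in every one of them.

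Now work in $V[G]$. For each $\xi<\lambda$, choose $p_\xi\in G$ deciding $\dot c_\xi(\beta)$. Choose $r_\xi\geq c_\xi(\beta)$ so large that $\dom(p_\xi)\subseteq\chi\times r_\xi$. To see that these numbers work, let $F\subseteq\lambda$ be finite and let $(i,k)$ satisfy $i\geq r_\xi$ for all $\xi\in F$. The finite function $t=\langle r_\xi\mid\xi\in F\rangle$ belongs to $V$. Let $q$ be the member of $G$ in the antichain chosen for $\theta(t,i,k)$.

The union $q\cup\bigcup_{\xi\in F}p_\xi$ is a condition, since its parts lie in $G$, and $(\beta,i)$ is not in its domain. Extend it by assigning the value $k$ to $(\beta,i)$. The resulting condition forces $\theta(t,i,k)$, with $\beta$ as witness. It extends $q$, and $q$ decides $\theta(t,i,k)$, so $q$ forces $\theta(t,i,k)$. The sentence is thus true in $V[G]$, and any witness $\alpha$ gives the required $h=f_\alpha$.
\end{proof}

The rest of the argument takes place in ZFC. We next descend through a rich chain, much as one descends through the cardinals $\aleph_m$ in the proof of Kuratowski's free set theorem. A \emph{weight} on a set $A$ is a function $w\colon[A]^{<\omega}\to\omega$ such that $w(u)\leq w(v)$ whenever $u\subseteq v$.

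\begin{lem}\label{weights}
Let $A_0\subseteq\cdots\subseteq A_\ell$ be a rich chain and let $w_\ell$ be a weight on $A_\ell$. There are weights $w_m$ on $A_m$, for $m<\ell$, with the following properties.
\begin{enumerate}
\item Suppose that $\mathcal{U}\subseteq[A_m]^{<\omega}$ is finite and that $(i,k)\in\Lambda$ satisfies $i\geq w_m(u)$ for all $u\in\mathcal{U}$. Then there is an $h\in A_{m+1}$ such that $(i,k)\in I_h$ and $w_{m+1}(u\cup\{h\})\leq w_m(u)$ for all $u\in\mathcal{U}$.
\item $w_{m+1}(u)\leq w_m(u)$ for all $u\in[A_m]^{<\omega}$.
\end{enumerate}
\end{lem}

\begin{proof}
Given $w_{m+1}$, apply the richness of $A_{m+1}$ to the colorings $c_u(h)=w_{m+1}(u\cup\{h\})$ for $u\in[A_m]^{<\omega}$. This yields numbers $r_u$, and $w_m(u)=\max_{v\subseteq u}r_v$ satisfies (1). Item (2) follows from (1) with $\mathcal{U}=\{u\}$.
\end{proof}

\section{From Rich Chains to Trivializations}

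\subsection{Trivialization on a Small Set}
We trivialize a coherent family by taking repeated cones over auxiliary functions which vary with the point of $\Lambda$. This device comes from \cite{BHL} and \cite[Section 6]{Ban}, which build on \cite{BL}. We arrange it as an acyclic carrier argument.

\begin{lem}\label{small_triv}
Let $n\geq-1$, let $A_0\subseteq\cdots\subseteq A_{n+2}$ be a rich chain, and let $\Phi\in C^n(A_{n+2},\N)$ be coherent. Then $\Phi\res A_0$ is trivial.
\end{lem}

\begin{proof}
Choose a representative $\phi(\ff)\in\Pi(I_\ff)$ of each $\Phi(\ff)$. If $\gb\in(A_{n+2})^{n+2}$, then $d\phi(\gb)\in B(I_\gb)$ by coherence. Since $\gb$ is nonempty, this function is bounded. For finite $u\subseteq A_{n+2}$, let $w_{n+2}(u)$ be the least natural number such that
\begin{equation}\label{top_weight}
|d\phi(\gb)(x)|\leq w_{n+2}(u)\qquad\text{for all }\gb\in u^{n+2}\text{ and }x\in I_\gb.
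\end{equation}
This is a weight. Let $w_0,\ldots,w_{n+1}$ be given by Lemma \ref{weights}.

By a \emph{simplex} we mean a finite, possibly empty, sequence $\sigma=(\gamma_0,\ldots,\gamma_{q-1})$ of functions from $\Lambda$ to $A_{n+2}$. We write $\sigma(x)=(\gamma_0(x),\ldots,\gamma_{q-1}(x))$, and say that
\begin{itemize}
\item $\sigma$ is \emph{$m$-tame} if all $\gamma_j$ take values in $A_m$ and there is an $r<\omega$ with $w_m(\ran\sigma(x))\leq r$ for almost all $x\in\Lambda$;
\item $\sigma$ \emph{covers} $S\subseteq\Lambda$ if $x\in I_{\sigma(x)}$ for almost all $x\in S$.
\end{itemize}
For $m\leq n+2$, let $F_m(S)$ be the free abelian group on the $m$-tame simplices covering $S$. It is closed under the boundary operator $\partial\sigma=\sum_j(-1)^j\sigma^j$. We have $F_m(S)\subseteq F_m(S')$ when $S'\subseteq S$, and $F_m(S)\subseteq F_{m+1}(S)$ by Lemma \ref{weights}(2).

\begin{claim}\label{cone}
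If $m<n+2$ and $z\in F_m(S)$ satisfies $\partial z=0$, then $z=\partial z'$ for some $z'\in F_{m+1}(S)$.
\end{claim}

\begin{proof}
Let $\Sigma$ be the finite set of simplices occurring in $z$. Choose $r$ such that $w_m(\ran\sigma(x))\leq r$ for all $\sigma\in\Sigma$ and all $x=(i,k)$ with $i\geq r$. For each such $x$, apply Lemma \ref{weights}(1) to $\mathcal{U}=\{\ran\sigma(x)\mid\sigma\in\Sigma\}$. We obtain $\gamma(x)\in A_{m+1}$ such that $x\in I_{\gamma(x)}$ and
\[w_{m+1}(\ran\sigma(x)\cup\{\gamma(x)\})\leq r\qquad\text{for all }\sigma\in\Sigma.\]
In the first $r$ columns, let $\gamma(x)\in A_{m+1}$ be arbitrary. For $\sigma\in\Sigma$, the simplex $\gamma^\frown\sigma$ is $(m+1)$-tame and covers $S$. Extend $\sigma\mapsto\gamma^\frown\sigma$ additively and put $z'=\gamma^\frown z$. Then $\partial z'=z-\gamma^\frown\partial z=z$.
\end{proof}

Identify each element of $A_0$ with a constant function on $\Lambda$. A sequence $\ff\in(A_0)^q$ is then a simplex in $F_0(I_\ff)$. By recursion on $q\leq n+1$, we choose for each $\ff\in(A_0)^q$ a combination $e(\ff)\in F_{q+1}(I_\ff)$ of simplices of length $q+1$ such that
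\begin{equation}\label{homotopy}
\partial e(\ff)=\ff-\sum_{j<q}(-1)^je(\ff^j).
\end{equation}
To see that this is possible, extend $e$ additively, so that the right side is $\ff-e(\partial\ff)$. It lies in $F_q(I_\ff)$. Its boundary is zero if $q=0$, and otherwise equals $\partial\ff-(\partial\ff-e(\partial\partial\ff))=0$ by the previous stage. Claim \ref{cone} now provides $e(\ff)$.

If a simplex $\sigma$ of length $n+1$ covers $S$, then $x\mapsto\phi(\sigma(x))(x)$ is defined for almost all $x\in S$. It therefore determines an element $\langle\phi,\sigma\rangle\in Q(S)$. Extend this notation additively; it is compatible with shrinking $S$. If $\tau\in F_{n+2}(S)$ is a simplex of length $n+2$, then $\langle\phi,\partial\tau\rangle$ is represented by $x\mapsto d\phi(\tau(x))(x)$. By \eqref{top_weight} and the tameness of $\tau$, we have $\langle\phi,\partial\tau\rangle=0$.

Define $\Psi\in C^{n-1}(A_0,\N)$ by $\Psi(\ff)=\langle\phi,e(\ff)\rangle$, with $\Psi=0$ if $n=-1$. For $\ff\in(A_0)^{n+1}$, equation \eqref{homotopy} gives
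\[\Phi(\ff)-d\Psi(\ff)=\langle\phi,\partial e(\ff)\rangle=0\]
in $Q(I_\ff)$. Thus $\Psi$ trivializes $\Phi\res A_0$.
\end{proof}

\subsection{Trivialization on All of $\omega^\omega$}

\begin{thm}\label{vanish}
If there is an infinite rich chain, then \textup{(B)} holds. In particular, \textup{(B)} holds after adding at least $\aleph_\omega$ Cohen reals.
\end{thm}

\begin{proof}
Let $\langle A_m\mid m<\omega\rangle$ be a rich chain. Put $m(-1)=0$ and $m(n+1)=m(n)+n+2$. We show by induction on $n\geq-1$ that $H^n(A',\N)=0$ for every normed array $\N$ and every $A'$ with $A_{m(n+1)}\subseteq A'\subseteq\omega^\omega$.

Let $\Phi\in C^n(A',\N)$ be coherent. Lemma \ref{small_triv}, applied to the chain $A_{m(n)}\subseteq\cdots\subseteq A_{m(n+1)}$, shows that $\Phi\res A_{m(n)}$ is trivial. By the inductive hypothesis, $H^q(A_{m(n)},\N')=0$ for all $q<n$ and all $\N'$. So $\Phi$ is trivial by Lemma \ref{propagate}.

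Taking $A'=\omega^\omega$ and applying Lemma \ref{translate} yields (B). The last assertion follows from Lemma \ref{cohen}.
\end{proof}

Together with Proposition \ref{B_implies}, this proves Theorem \ref{add} and Corollary \ref{applications}.

\section{Failures of the Conjecture}

\subsection{A Small Dominating Number}
We now prove Theorem \ref{small_d}. Apply section \ref{sums} with each $\Gamma_{i,0}$ a singleton and all other $\Gamma_{i,j}$ empty. Then $P=\varphi$ and
\[W_f=\{y\in\KK^\omega\mid\sup_i2^{f(i)}|y_i|<\infty\}.\]
We will use the following observation here and in the next subsection. The quotient of a space by a dense subspace is indiscrete, so every linear map into it is an operator.

\begin{lem}\label{converse}
Suppose that $\Ext^n(E,\varphi)=0$ for all normed $E$ and all $n\geq1$. Then $\limn{n}L(E,\WW)=0$ for all normed $E$ and all $n\geq1$.
\end{lem}

\begin{proof}
It suffices to show that $K^\bullet=K^\bullet(\WW)$ is exact in positive degrees, since Lemma \ref{strict} then makes it an injective resolution of $\varphi$. Let $\mathcal{Z}^n$ and $\mathcal{B}^n$ be the spaces of cocycles and coboundaries in $K^n$. Suppose that $n\geq1$ is least with $\mathcal{B}^n\neq\mathcal{Z}^n$. The sequences $0\to\mathcal{Z}^{j-1}\to K^{j-1}\to\mathcal{B}^j\to0$ are topologically exact by Lemma \ref{strict}, and $\mathcal{Z}^0=\varphi$. Hence for normed $E$,
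\[\Ext^1(E,\mathcal{Z}^{n-1})\cong\Ext^n(E,\varphi)=0,\qquad\Ext^1(E,\mathcal{B}^n)\cong\Ext^{n+1}(E,\varphi)=0.\]

Choose a nonzero linear map $\ell^2\to\mathcal{Z}^n/\mathcal{B}^n$ which vanishes on a dense subspace $E_0$. It is an operator, because $\mathcal{B}^n$ is dense in $\mathcal{Z}^n$. By the second equality it lifts to an operator $T\colon\ell^2\to\mathcal{Z}^n$. By the first, $T\res E_0\colon E_0\to\mathcal{B}^n$ lifts to an operator $S\colon E_0\to K^{n-1}$. As $K^{n-1}$ is complete, $S$ extends to $\ell^2$, and then $dS=T$ by density. So $T$ takes values in $\mathcal{B}^n$, a contradiction.
\end{proof}

For nonempty $A\subseteq\omega^\omega$ and a set $\Gamma$, let $J^\bullet(A,\Gamma)$ be the complex $K^\bullet(L(\ell^2(\Gamma),\WW)\res A)$, augmented by $L(\ell^2(\Gamma),\varphi)$ in degree $-1$. Call $A$ \emph{resolving} if $J^\bullet(A,\Gamma)$ is exact for every $\Gamma$. Under the hypothesis of Lemma \ref{converse}, every cofinal subset of $\omega^\omega$ is resolving, by Fact \ref{lim_facts}(1). Cofinal subsets are directed, so Theorem \ref{small_d} follows from the next lemma. The idea of defeating every trivialization by using new coordinates of a large coefficient group at each stage is taken from Casarosa and Lambie-Hanson \cite{CL}.

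\begin{lem}
Every directed resolving set has cardinality at least $\aleph_\omega$.
\end{lem}

\begin{proof}
We begin with two remarks. First, an operator from $\ell^2(\Gamma)$ into $W_f$ or $\varphi$ is given by countably many functionals. Its \emph{support}, the set of $\gamma\in\Gamma$ whose basis vector it does not annihilate, is therefore countable. For $\Gamma'\subseteq\Gamma$, the cochains supported in $\Gamma'$ form a direct summand $J^\bullet(A,\Gamma')$ of $J^\bullet(A,\Gamma)$.

Second, for $A\subseteq A'$, let $J^\bullet(A',A,\Gamma)$ be the kernel of the surjective restriction map $J^\bullet(A',\Gamma)\to J^\bullet(A,\Gamma)$. If this kernel is exact in degree $n+1$, then every $n$-cocycle on $A$ extends to an $n$-cocycle on $A'$.

Now suppose that $A$ is a directed resolving set of least cardinality $\kappa$, and that $\kappa<\aleph_\omega$. If $A$ were countable, then $\bigcap_{f\in A}W_f$ would contain a sequence with infinite support, contradicting exactness in degree $0$ for $|\Gamma|=1$. So $\kappa$ is regular and uncountable. Write $A$ as a continuous increasing union of nonempty directed sets $A_\alpha$, for $\alpha<\kappa$, each of size less than $\kappa$. Say that a degree $n\geq0$ is \emph{null} on a club $C\subseteq\kappa$ if $J^\bullet(A_\beta,A_\alpha,\Gamma)$ is exact in degree $n$ for all $\alpha<\beta$ in $C$ and all $\Gamma$. By Fact \ref{lim_facts}(2), all sufficiently large degrees are null on $\kappa$.

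Suppose first that every degree is null on some club. Intersecting these clubs and reindexing, we may assume that all degrees are null on $\kappa$. Every cocycle on $A_0$ then extends, by recursion on $\alpha$, to a cocycle on $A$, and so is a coboundary. Thus $A_0$ is resolving, contrary to the minimality of $\kappa$.

There is therefore a largest degree $n$ which is null on no club. After reindexing along a club, we may assume that $n+1$ is null on $\kappa$. Let $S$ be the set of $\alpha<\kappa$ for which there are $\beta>\alpha$, a set $\Gamma_\alpha$, and an $n$-cocycle $\Upsilon_\alpha$ of $J^\bullet(A_\beta,A_\alpha,\Gamma_\alpha)$ which is not a coboundary in that complex. By the choice of $n$, the set $S$ is stationary. Each $\Upsilon_\alpha$ extends to a cocycle on any later $A_{\beta'}$, and the extension is again not a relative coboundary. Passing to a club once more, we may assume that $\beta=\alpha+1$ for all $\alpha\in S$. For $\alpha\notin S$ let $\Gamma_\alpha=\varnothing$ and $\Upsilon_\alpha=0$. Take the $\Gamma_\alpha$ pairwise disjoint, and write $\Gamma_{<\alpha}=\bigcup_{\beta<\alpha}\Gamma_\beta$.

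We build cocycles $\Phi_\alpha\in J^n(A_\alpha,\Gamma_{<\alpha})$, each extending the earlier ones. Start with $\Phi_0=0$ and take unions at limits. To obtain $\Phi_{\alpha+1}$, extend $\Phi_\alpha$ to a cocycle in $J^n(A_{\alpha+1},\Gamma_{<\alpha})$ and add $\Upsilon_\alpha$. Since $A$ is resolving, $\bigcup_\alpha\Phi_\alpha=d\Psi$ for some $\Psi\in J^{n-1}(A,\Gamma_{<\kappa})$.

Each $\Psi\res A_\beta$ is supported in a set of size less than $\kappa$. So $\Psi\res A_\alpha$ is supported in $\Gamma_{<\alpha}$ for club many $\alpha$. Take such an $\alpha$ in $S$. The $\Gamma_\alpha$-component of $\Psi\res A_{\alpha+1}$ then belongs to $J^{n-1}(A_{\alpha+1},A_\alpha,\Gamma_\alpha)$, and its coboundary is $\Upsilon_\alpha$. This contradicts the choice of $\Upsilon_\alpha$.
\end{proof}

\subsection{A Counterexample in ZFC}
To prove Theorem \ref{counter}, we present an incomplete (LB)-space as a quotient $Y/X$ of two complete ones. The spaces are of Moscatelli type, and the quotient is a variant of K\"othe's classical incomplete (LB)-space. Lemma \ref{mosc} belongs to the standard theory of such spaces (see \cite{BD}); we include a proof because we need the explicit norms.

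A \emph{pair} consists of Banach spaces $Z_0\subseteq Z_1$ whose norms satisfy $\|\cdot\|_1\leq\|\cdot\|_0$. We put $\|z\|_0=\infty$ for $z\in Z_1\setminus Z_0$. Let $M(Z_0,Z_1)$ be the inductive limit, over $m<\omega$, of the Banach spaces
\[M_m=\Big\{z\in(Z_1)^\omega\ \Big|\ \sum_{i<m}\|z_i\|_1+\sum_{i\geq m}\|z_i\|_0<\infty\Big\}.\]
For $k<\omega$, Peetre's functional $\nu_k(z)=\inf\{\|a\|_0+2^k\|b\|_1\mid z=a+b\}$ is an equivalent norm on $Z_1$, and $\nu_k\leq\|\cdot\|_0$. For $f\in\omega^\omega$, let $M^f$ be the Banach space of all $z\in(Z_1)^\omega$ with
\[\|z\|_f=\sum_i\nu_{f(i)}(z_i)<\infty.\]
If $g\leq^*f$, then $M^f\subseteq M^g$ with continuous inclusion.

\begin{lem}\label{mosc}
The norms $\|\cdot\|_f$ define the topology of $M(Z_0,Z_1)$. If $\|\cdot\|_0$ is lower semicontinuous on $Z_1$, then $M(Z_0,Z_1)=\bigcap_fM^f$, and this space is complete.
\end{lem}

\begin{proof}
Each $\|\cdot\|_f$ is continuous on each $M_m$. Conversely, let $p$ be a continuous seminorm, scaled so that on $M_0$ it is at most the norm of $M_0$. Choose $f$ such that $p\leq2^{f(i)}\|\cdot\|_1$ on the $i$th coordinate copy of $Z_1$. Then $p\leq\nu_{f(i)}$ on that copy. So $p\leq\|\cdot\|_f$ on the finitely supported sequences, and these are dense in every $M_m$.

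Now assume lower semicontinuity. If $z\in Z_1$ and $\nu_k(z)<c$ for all $k$, then $z$ is a limit in $Z_1$ of vectors $a$ with $\|a\|_0<c$. Hence $\sup_k\nu_k=\|\cdot\|_0$. If a sequence $z\in(Z_1)^\omega$ lies in no $M_m$, then $\sum_i\min(1,\|z_i\|_0)=\infty$. Choosing $f$ with $\nu_{f(i)}(z_i)\geq\frac12\min(1,\|z_i\|_0)$ gives $z\notin M^f$. Thus $M(Z_0,Z_1)$ is the inverse limit of the Banach spaces $M^f$.
\end{proof}

Let $R_0=c_0$, and let $R_1$ be the space of scalar sequences $v$ with $2^{-j}v_j\to0$, normed by $\|v\|_1=\sup_j2^{-j}|v_j|$. Let $\Gamma$ be the set of nonzero finitely supported sequences with entries in $\mathbb{Q}$, or in $\mathbb{Q}(\sqrt{-1})$ if $\KK=\mathbb{C}$. It is countable, and dense in both spaces. For $\varepsilon\in\{0,1\}$ let
\[Y_\varepsilon=\Big\{y\in\KK^\Gamma\ \Big|\ \|y\|_\varepsilon=\sum_{\gamma\in\Gamma}|y_\gamma|\,\|\gamma\|_\varepsilon<\infty\Big\}.\]
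The map $\rho(y)=\sum_\gamma y_\gamma\gamma$ is a contraction of $Y_\varepsilon$ onto $R_\varepsilon$. Let $X_\varepsilon\subseteq Y_\varepsilon$ be its kernel, so that $X_0=X_1\cap Y_0$. Put
\[X=M(X_0,X_1),\qquad Y=M(Y_0,Y_1),\qquad R=M(R_0,R_1).\]

\begin{lem}\label{ses}
$X$ and $Y$ are complete separable (LB)-spaces, and applying $\rho$ in each coordinate gives a topologically exact sequence $0\to X\to Y\overset{\rho}{\to}R\to0$.
\end{lem}

\begin{proof}
All the Banach spaces involved are separable. By Fatou's lemma, $\|\cdot\|_0$ is lower semicontinuous on $Y_1$, and hence on $X_1$. So $X$ and $Y$ are complete by Lemma \ref{mosc}. The map $\rho$ sends each step of $Y$ onto the corresponding step of $R$. It is therefore a quotient map, and its kernel is $X$ as a set. It remains to compare the two topologies on $X$.

We first observe that every $v\in R_0$ has a preimage $y\in Y_0$ with $\|y\|_\varepsilon\leq2\|v\|_\varepsilon$ for both values of $\varepsilon$. Indeed, write $v=\sum_l\gamma_l$ with $\gamma_l\in\Gamma\cup\{0\}$ and $\sum_{l\geq1}\|\gamma_l\|_0\leq\frac12\|v\|_1$. Then $\sum_l\|\gamma_l\|_\varepsilon\leq\|v\|_\varepsilon+\|v\|_1$, and we take for $y$ the sum of the basis vectors indexed by the nonzero $\gamma_l$.

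Suppose that $x\in X_1$ and $x=a+b$ with $a\in Y_0$ and $b\in Y_1$. The vector $v=\rho(a)=-\rho(b)$ satisfies $\|v\|_0\leq\|a\|_0$ and $\|v\|_1\leq\|b\|_1$. With $y$ as above, we have $x=(a-y)+(b+y)$, where $a-y\in X_0$ and $b+y\in X_1$. Moreover $\|a-y\|_0\leq3\|a\|_0$ and $\|b+y\|_1\leq3\|b\|_1$. So the values of $\nu_k(x)$ in the pairs $(X_0,X_1)$ and $(Y_0,Y_1)$ differ by a factor of at most $3$, for every $k$. By Lemma \ref{mosc}, $Y$ induces the topology of $X$.
\end{proof}

\begin{lem}\label{Y_splits}
$\Ext^1(\KK^\omega,Y)=0$.
\end{lem}

\begin{proof}
Let $0\to Y\to\widetilde{Y}\overset{q}{\to}\KK^\omega\to0$ be topologically exact. Put
\[\widetilde{Y}_m=\{z\in\widetilde{Y}\mid q(z)_i=0\text{ for all }i<m\}.\]
This subspace contains $Y$, and it is complemented in $\widetilde{Y}$ because it is closed and of finite codimension. It suffices to find a continuous projection of some $\widetilde{Y}_m$ onto $Y$.

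Write $Y^f$ for the spaces $M^f$ of the pair $(Y_0,Y_1)$, and $\underline{0}$ for the zero function. By Facts \ref{fa_facts}(3) and \ref{ext_facts}(3), the inclusion $Y\to Y^f$ extends to an operator $T_f\colon\widetilde{Y}\to Y^f$. The difference $T_f-T_{\underline{0}}$ induces an operator from $\KK^\omega$ to the Banach space $Y^{\underline{0}}$, and such an operator depends on only finitely many coordinates. Hence $T_f=T_{\underline{0}}$ on $\widetilde{Y}_{m(f)}$ for some $m(f)<\omega$.

Countable subsets of $\omega^\omega$ are $\leq^*$-bounded, so there is an $m$ for which $\{f\mid m(f)=m\}$ is $\leq^*$-cofinal. It follows that $T_{\underline{0}}$ maps $\widetilde{Y}_m$ continuously into every $Y^g$. By Lemma \ref{mosc}, it is a continuous projection of $\widetilde{Y}_m$ onto $Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Let $\mathbf{1}\in R_1\setminus R_0$ be the constant sequence with value $1$. It is a limit in $R_1$ of vectors from the unit ball of $R_0$, so $\nu_k(\mathbf{1})\leq1$ for all $k$. For $\xi\in s$, put $u(\xi)=\langle\xi_i\mathbf{1}\mid i<\omega\rangle\in(R_1)^\omega$. Then
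\[\|u(\xi)\|_f\leq\sum_i|\xi_i|\qquad\text{for all }f\in\omega^\omega,\]
and $u(\xi)\in R$ if and only if $\xi$ has finite support.

Let $E\subseteq s$ be the subspace of finitely supported sequences. It is metrizable and nuclear, and $u\res E\colon E\to R$ is an operator. Suppose that it lifted to an operator $S\colon E\to Y$. Since $Y$ is complete, $S$ would extend to $s$. Both $\rho S$ and $u$ are continuous as maps from $s$ into the product $(R_1)^\omega$, so they would be equal. This is impossible, because $u(s)\not\subseteq R$. By Lemma \ref{ses}, $\Ext^1(E,X)\neq0$.

Next let $R^+=R+u(s)$, with the topology given by the norms $\|\cdot\|_f$. By the estimate above, $R$ is a proper dense subspace of $R^+$. Choose a nonzero linear map $\KK^\omega\to R^+/R$ which vanishes on the finitely supported sequences. It is an operator. It has no lift to $R^+$, because $R^+$ has a continuous norm and so every operator $\KK^\omega\to R^+$ depends on only finitely many coordinates. Thus $\Ext^1(\KK^\omega,R)\neq0$. By Lemmas \ref{ses} and \ref{Y_splits}, this group embeds in $\Ext^2(\KK^\omega,X)$.
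\end{proof}

\section{Conclusion}

We end with some questions. Corollary \ref{applications}(2) and Theorem \ref{counter} leave open how far the class of acyclic (LB)-spaces can be enlarged.

\begin{question}
In the models of Theorem \ref{add}, does \textup{(P2)} hold when $X$ is the strong dual of a separable Fr\'echet space?
\end{question}

The principle (B) contains the vanishing of the higher derived limits of all the systems $\mathbf{A}[H]$. We do not know whether it is strictly stronger.

\begin{question}
Suppose that $\limn{n}\mathbf{A}[H]=0$ for all $n\geq1$ and all abelian groups $H$. Must \textup{(B)} hold? Must \textup{(P1)}?
\end{question}

Finally, the proof of Theorem \ref{small_d} uses nonseparable Hilbert spaces, and it gives no information about a fixed $E$.

\begin{question}
What is the least value of the continuum compatible with $\Ext^n(\KK^\omega,\varphi)=0$ for all $n\geq1$?
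\end{question}

\end{document}
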